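\documentclass[12pt]{amsart}

\usepackage{amssymb,fullpage}

\newcommand{\C}{\mathbb{C}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\Teich}{\textit{Teich}}
\newcommand{\QF}{\textit{QF}}
\newcommand{\p}{\partial}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\oz}{{\bar z}}
\newcommand{\detp}{\operatorname{det}'}
\let\Re=\undefined
\DeclareMathOperator{\Re}{Re}
\let\Im=\undefined
\DeclareMathOperator{\Im}{Im}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Area}{Area}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem*{example*}{Example}
\newtheorem*{remark*}{Remark}

\begin{document}
\title{Extending the determinant of the Laplacian to quasifuchsian
  space by Polyakov's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

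\begin{abstract}
  We give a direct proof of Kim's theorem that $\log\detp(\Delta)$
  extends holomorphically from the Teichm\"uller space of a closed
  surface of genus $g>1$ to quasifuchsian space. The extension is
  obtained by complexifying each term of Polyakov's formula. Neither
  the Belavin-Knizhnik formula nor Weil-Petersson geometry is needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a closed oriented surface of genus $g>1$. Each point of the
Teichm\"uller space $\Teich(S)$ determines a hyperbolic metric up to
isotopy, and hence a number $\log\detp(\Delta)$, the logarithm of the
Ray-Singer determinant of its Laplacian \cite{RS}. Teichm\"uller space
is the diagonal in the quasifuchsian space
$\QF(S)=\Teich(S)\times\overline{\Teich(S)}$, and one may ask how far
this function continues away from the diagonal. Flat tori suggest both
the answer and a reason for it.

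\begin{example*}
  The flat torus of area $1$ and modulus $z\in\H$ has nonzero
  eigenvalues $\lambda(z)=4\pi^2|m+nz|^2/\Im z$, indexed by pairs of
  integers $(m,n)\ne(0,0)$. Each extends to a function
  \begin{equation*}
    \lambda(z,w)=8\pi^2 i\,\frac{(m+nz)(m+n\bar w)}{z-\bar w}
  \end{equation*}
  holomorphic in $(z,\bar w)$, and
  $2\Re\lambda(z,w)^{-1}=\lambda(z)^{-1}+\lambda(w)^{-1}$. So however
  far apart $z$ and $w$ may be, the eigenvalues stay in the right half
  plane.
\end{example*}

Our purpose is to turn this observation into a proof of the following
theorem of Y.-H.~Kim \cite{K1}. (Theorem~\ref{extension} gives a
formula for the extension.)

\begin{theorem} \label{main}
  There is exactly one holomorphic function on $\QF(S)$ whose
  restriction to $\Teich(S)$ is $\log\detp(\Delta)$.
\end{theorem}

The proofs in \cite{K1} and \cite{K2} rest on two substantial results.
The Belavin-Knizhnik formula \cite{ZT} computes
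$\p\dbar\log\detp(\Delta)$ from the Weil-Petersson form and the period
matrix, and a theorem of Platis \cite{Pl} extends the Weil-Petersson
form to $\QF(S)$. One then integrates twice. Eriksson, Freixas i
Montplet and Wentworth \cite[Theorem F]{EFW} prove a counterpart for
the metric on a Deligne pairing, by means of complex Chern-Simons
bundles. McIntyre and Teo \cite{MT} treat $n$-differentials for
$n\ge2$, where the Selberg product converges on all of $\QF(S)$.

We never differentiate the determinant along $\Teich(S)$. Instead we
fix an area form on $S$, and represent each conformal structure by the
metric with this area form. The positivity seen in the example then
holds in every genus, and the determinant of this metric extends to
all pairs of conformal structures (Theorem~\ref{fixed area}).
Polyakov's formula compares it with the hyperbolic determinant. The
difference is a local integral of the conformal factor, and Bers's
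simultaneous uniformization extends that factor. Apart from textbook
analysis and the basic properties of $\Teich(S)$, we quote only the
heat trace expansion, Polyakov's formula and the Ahlfors-Bers theorem.

Several ingredients have appeared before. The pointwise positivity
behind Lemma~\ref{positive} is noted by Kontsevich and Segal
\cite[\S2]{KS}, who also discuss the continuation of the determinant
for flat tori. The form $\alpha$ of Section~\ref{S:extension} is the
area form of a Bers metric of Bonsante and El Emam \cite{BE}; its
holomorphic dependence on the data is a result of El Emam and Sagman
\cite{ES}. Closest to our approach is the second part of \cite{K2},
where Kim complexifies the hyperbolic Laplacian itself. He defines its
determinant near the diagonal, and relies on Theorem~\ref{main} to
continue it further. Keeping the area form real is what removes this
restriction.

\subsection*{Plan of the paper}
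Section 2 states the classical results that we use, and a lemma on
continuation from the diagonal. Section 3 extends the determinant for
a fixed area form. Section 4 deduces Theorem~\ref{main}.

\section{Preliminaries}

\subsection*{Determinants of Laplacians}

Let $0<\lambda_1\le\lambda_2\le\cdots$ be the nonzero eigenvalues of
the Laplacian $\Delta_m$ of a smooth metric $m$ on $S$. The series
$\zeta(s)=\sum_j\lambda_j^{-s}$ converges for $\Re s>1$, and
$\log\detp(\Delta_m)=-\zeta'(0)$ is defined by analytic continuation.

For every $N\ge1$, the heat trace $\theta(t)=\sum_je^{-t\lambda_j}$
satisfies $\theta(t)=\sum_{k=-1}^{N-1}a_kt^k+O(t^N)$ as $t\to0$. The
coefficients are bounded, and the error is uniform, when $m$ ranges
over a compact smooth family \cite[Chapter~2]{BGV}. Since $\theta$ is
decreasing, the same estimate holds for all $t>0$. Therefore
\begin{equation} \label{expansion}
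  \sum_j(1+t\lambda_j)^{-2}=\int_0^\infty ve^{-v}\theta(tv)\,dv
  =\sum_{k=-1}^{N-1}(k+1)!\,a_kt^k+O(t^N),
\end{equation}
with the same uniformity. Euler's beta integral gives
\begin{equation} \label{Mellin}
  \int_0^\infty t^{s-1}\sum_j(1+t\lambda_j)^{-2}\,dt
  =\Gamma(s)\Gamma(2-s)\,\zeta(s),\qquad 1<\Re s<2 .
\end{equation}

Polyakov's formula (\cite{Po}; see \cite[(1.13)]{OPS}) says that if
$h$ has curvature $K_h$ and $m=e^{-u}h$, then
\begin{equation} \label{Polyakov}
  \log\frac{\detp(\Delta_h)}{\Area(h)}
  =\log\frac{\detp(\Delta_m)}{\Area(m)}
  +\frac1{48\pi}\int_S|\nabla u|_h^2\,dA_h
  -\frac1{12\pi}\int_SK_h\,u\,dA_h .
\end{equation}

\subsection*{Teichm\"uller and quasifuchsian spaces}

Write $S=G\backslash\H$ with $G$ a Fuchsian group, let $z=x+iy$ be the
coordinate on $\H$, and let $\omega=y^{-2}dx\wedge dy$. Let $M$ be the
convex set of smooth Beltrami differentials $\mu$ on $S$ with
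$\|\mu\|_\infty<1$, topologized by the sup norm. For $\mu\in M$, the
metric
\begin{equation*}
  m_\mu=\frac{|dz+\mu\,d\oz|^2}{(1-|\mu|^2)\,y^2}
\end{equation*}
on $S$ has area form $\omega$. Let $h_\mu$ be the hyperbolic metric
conformal to it.

The projection $\pi:M\to\Teich(S)$ has the following standard
properties (\cite{EE}, \cite{IT}). It is continuous and onto. Its
fibres are the orbits of the group of diffeomorphisms isotopic to the
identity, so they are connected. It is a holomorphic submersion, so
that near each point of $\Teich(S)$ it has a holomorphic section with
values in a finite-dimensional space of smooth Beltrami differentials.

A bar over a complex manifold denotes the conjugate complex structure.
Conjugating Beltrami differentials identifies $\Teich(\overline S)$
with $\overline{\Teich(S)}$, and we take
$\QF(S)=\Teich(S)\times\overline{\Teich(S)}$, with $\Teich(S)$
embedded by $X\mapsto(X,X)$. We call a function of $(\mu,\nu)$
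\emph{holomorphic on $M\times\overline M$} if it is holomorphic in
$(\mu,\bar\nu)$ whenever $\mu$ and $\nu$ are confined to a
finite-dimensional complex vector space of smooth Beltrami
differentials. Smoothness in $(\mu,\nu)$ is understood in the same
way.

\subsection*{Simultaneous uniformization}

Given $\mu,\nu\in M$, there is a unique quasiconformal homeomorphism
$w$ of $\C$ which fixes $0$ and $1$ and has Beltrami coefficient
$\mu(z)$ for $\Im z>0$ and $\overline{\nu(\oz)}$ for $\Im z<0$. The
value $w(z)$ is continuous in $(\mu,\nu,z)$ and holomorphic in
$(\mu,\bar\nu)$. This is the theorem of Ahlfors and Bers \cite{AB}. By
uniqueness, $wGw^{-1}$ consists of M\"obius transformations \cite{B};
and if $\mu=\nu$, then $w(\oz)=\overline{w(z)}$ and $w(\H)=\H$.

\subsection*{Continuation from the diagonal}

\begin{lemma} \label{diagonal}
  Let $V\subset\C^n$ be a convex domain, and let $\phi$ be holomorphic
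  on $V\times\overline V$.
  \begin{enumerate}
  \item[(i)] If $\phi$ vanishes on the diagonal, then $\phi=0$.
  \item[(ii)] If $|\phi|\le1$ everywhere and $|\phi|\le\epsilon\le1$
    on the diagonal, then $|\phi|\le\epsilon^\kappa$ on any compact
    set $A\subset V\times\overline V$, where $\kappa>0$ depends only
    on $V$ and $A$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Write a given pair $(\mu,\nu)$ as $(a+ib,a-ib)$ with $a,b\in\C^n$,
  and put $\psi(\xi)=\phi(a+\xi b,a+\bar\xi b)$. By convexity, $\psi$
  is holomorphic near a rectangle $|\Re\xi|\le\delta$,
  $0\le\Im\xi\le1+\delta$, and one $\delta>0$ serves for all
  $(\mu,\nu)\in A$. The bottom side of the rectangle is mapped into
  the diagonal, and $\psi(i)=\phi(\mu,\nu)$. This proves (i). Part
  (ii) is the two-constants theorem for the subharmonic function
  $\log|\psi|$, with $\kappa$ the harmonic measure of the bottom side
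  seen from $i$.
\end{proof}

Part (i) also holds for convex open sets $V\subset M$, since any two
points lie in a finite-dimensional subspace.

\section{The determinant for a fixed area form}

In this section we prove the following theorem.

\begin{theorem} \label{fixed area}
  There is a holomorphic function $D$ on $M\times\overline M$ such
  that $D(\mu,\mu)=\log\detp(\Delta_{m_\mu})$ for all $\mu\in M$.
\end{theorem}

Let $Q_{\mu,\nu}$ be the symmetric $\C$-bilinear form on the Sobolev
space $H^1(S,\C)$ given by
\begin{equation} \label{Q}
  Q_{\mu,\nu}(a,a)=4\int_S
  \frac{(a_\oz-\mu a_z)(a_z-\bar\nu a_\oz)}{1-\mu\bar\nu}\,dx\,dy .
\end{equation}
It is holomorphic in $(\mu,\bar\nu)$, and $Q_{\mu,\mu}$ is the
Dirichlet form of $m_\mu$, or equally of $h_\mu$.

\begin{lemma} \label{positive}
  For each $r<1$ there is $c>0$ such that
  $\Re Q_{\mu,\nu}(a,\bar a)\ge c\,Q_{0,0}(a,\bar a)$ whenever
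  $\|\mu\|_\infty,\|\nu\|_\infty\le r$.
\end{lemma}
\begin{proof}
  By symmetry, $Q_{\mu,\nu}(a,\bar a)$ is the sum of the values of the
  quadratic form on $\Re a$ and $\Im a$, so we may take $a$ real.
  Where $a_z\ne0$, put $\xi=\mu a_z/a_\oz$ and
  $\eta=\bar\nu a_\oz/a_z$, so that $|\xi|,|\eta|\le r$. The integrand
  in \eqref{Q} is $|a_z|^2$ times
  \begin{equation*}
    \frac{(1-\xi)(1-\eta)}{1-\xi\eta}
    =2\left(\frac{1+\xi}{1-\xi}+\frac{1+\eta}{1-\eta}\right)^{-1}.
  \end{equation*}
  Both fractions in parentheses have positive real part, hence so does
  the whole expression. Let $c$ be the minimum of its real part over
  $|\xi|,|\eta|\le r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fixed area}]
  Let $V'\subset V$ be the balls of radii $r'<r<1$ about $0$ in a
  finite-dimensional space of smooth Beltrami differentials. It is
  enough to construct $D$ on $V'\times\overline{V'}$, since the
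  resulting functions agree on overlaps by Lemma~\ref{diagonal}(i).

  We first extend the left side of \eqref{expansion}. Let $\mathcal H$
  be the space of $a\in H^1(S,\C)$ with $\int_Sa\,\omega=0$, with the
  inner product $\langle a,b\rangle=Q_{0,0}(a,\bar b)$. Define bounded
  operators $B=B_{\mu,\nu}$ and $T$ on $\mathcal H$ by
  \begin{equation*}
    \langle Ba,b\rangle=Q_{\mu,\nu}(a,\bar b),\qquad
    \langle Ta,b\rangle=\int_Sa\bar b\,\omega .
  \end{equation*}
  The operator $T=\Delta_{m_0}^{-1}$ is positive, and it is
  Hilbert-Schmidt because $\zeta(2)<\infty$. By Lemma~\ref{positive}
  and the Lax-Milgram lemma, $T+tB$ is invertible for $t>0$, with
  inverse of norm at most $1/(ct)$. Thus
  \begin{equation*}
    R(t)=\Tr\Bigl[\bigl((T+tB)^{-1}T\bigr)^2\Bigr]
  \end{equation*}
  is continuous in $t$, holomorphic on $V\times\overline V$, and
  bounded there by $\|T\|_{\mathrm{HS}}^2/(ct)^2$. When $\mu=\nu$, the
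  nonconstant eigenfunctions of $\Delta_{m_\mu}$ give a basis of
  $\mathcal H$ which is orthogonal for the equivalent inner product
  $\langle B\,\cdot\,,\cdot\,\rangle$, and they satisfy
  $Ba_j=\lambda_jTa_j$. So $R(t)=\sum_j(1+t\lambda_j)^{-2}$ on the
  diagonal.

  Next we cancel the first terms of \eqref{expansion} by Richardson
  extrapolation. Let $\kappa$ be given by Lemma~\ref{diagonal}(ii) for
  the closure of $V'\times\overline{V'}$ in $V\times\overline V$, and
  choose $N\ge1$ with $\kappa(N+2)\ge3$. Put
  \begin{equation*}
    P(X)=\prod_{k=-1}^{N-1}(X-2^k)=\sum_lp_lX^l,\qquad
    R_N(t)=\sum_lp_l\,R(2^lt).
  \end{equation*}
  This operation multiplies $t^k$ by $P(2^k)$, which is zero for
  $-1\le k<N$. Hence there is a constant $C$ such that
  $|R_N(t)|\le Ct^{-2}$ on $V\times\overline V$, and
  $|R_N(t)|\le Ct^N$ on the diagonal. Lemma~\ref{diagonal}(ii),
  applied to $t^2R_N(t)/C$ with $\epsilon=t^{N+2}$, gives
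  \begin{equation*}
    |R_N(t)|\le Ct^{\kappa(N+2)-2}\le Ct
    \qquad\text{on $V'\times\overline{V'}$, for $0<t\le1$.}
  \end{equation*}

  It follows that $\int_0^\infty t^{s-1}R_N(t)\,dt$ is holomorphic in
  $(s,\mu,\bar\nu)$ for $-1<\Re s<2$ and $\mu,\nu\in V'$. On the
  diagonal it equals $P(2^{-s})\Gamma(s)\Gamma(2-s)\zeta(s)$, by
  \eqref{Mellin} and analytic continuation in $s$. The factor in front
  of $\zeta(s)$ is holomorphic and nonzero at $s=0$, because $P$ has a
  simple zero at $1$. We may therefore take
  \begin{equation*}
    D(\mu,\nu)=-\frac{d}{ds}\bigg|_{s=0}
    \frac{\int_0^\infty t^{s-1}R_N(t)\,dt}
    {P(2^{-s})\,\Gamma(s)\,\Gamma(2-s)} . \qedhere
  \end{equation*}
\end{proof}

\section{The extension to quasifuchsian space} \label{S:extension}

We now extend the conformal factor which relates $m_\mu$ to $h_\mu$.

\begin{lemma} \label{factor}
  There are functions $u_{\mu,\nu}:S\to\C$, jointly smooth in
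  $(\mu,\nu)$ and the point of $S$ and holomorphic in $(\mu,\bar\nu)$,
  such that $u_{\mu,\mu}$ is real and $h_\mu=e^{u_{\mu,\mu}}m_\mu$.
\end{lemma}
\begin{proof}
  Let $w$ be the Ahlfors-Bers map of $(\mu,\nu)$, and for $z\in\H$ put
  $f_+(z)=w(z)$ and $f_-(z)=w(\oz)$. Each of these solves a Beltrami
  equation in $z$ and the Cauchy-Riemann equations in $(\mu,\bar\nu)$.
  Together these equations form an elliptic system with smooth
  coefficients, so $f_\pm$ are smooth in all variables. In isothermal
  coordinates for $m_\mu$ and $m_\nu$ respectively, $f_+$ and
  $\overline{f_-}$ are holomorphic and injective, so $\p_zf_+$ and
  $\p_\oz f_-$ have no zeros. Also $f_+\ne f_-$, since $w$ is
  injective. Thus
  \begin{equation*}
    \alpha=-2i\,\frac{df_+\wedge df_-}{(f_+-f_-)^2}
    =-2i\,\frac{(1-\mu\bar\nu)\,\p_zf_+\,\p_\oz f_-}{(f_+-f_-)^2}
    \,dz\wedge d\oz
  \end{equation*}
  is a nowhere vanishing $2$-form. It is unchanged when the same
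  M\"obius transformation is applied to $f_+$ and $f_-$, so it
  descends to $S$. When $\mu=\nu$ we have $f_-=\overline{f_+}$, and
  $\alpha=f_+^*\omega$ is the area form of $h_\mu$. In particular
  $\alpha=\omega$ at $(0,0)$. As $M\times\overline M$ is convex,
  $\alpha/\omega$ has a unique smooth logarithm $u_{\mu,\nu}$ with
  $u_{0,0}=0$. It is real on the diagonal, where $\alpha/\omega>0$.
\end{proof}

\begin{theorem} \label{extension}
  With $u=u_{\mu,\nu}$, the function
  \begin{equation} \label{F}
    F(\mu,\nu)=D(\mu,\nu)+\frac1{48\pi}\,Q_{\mu,\nu}(u,u)
    +\frac1{12\pi}\int_Su\,e^u\,\omega
  \end{equation}
  depends only on $(\pi(\mu),\pi(\nu))\in\QF(S)$. It is the unique
  holomorphic extension of $\log\detp(\Delta)$ to $\QF(S)$.
\end{theorem}
\begin{proof}
  Each term of \eqref{F} is holomorphic on $M\times\overline M$. The
  metrics $h_\mu$ and $m_\mu$ both have area $4\pi(g-1)$, so
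  Polyakov's formula \eqref{Polyakov} reads
  \begin{equation*}
    F(\mu,\mu)=\log\detp(\Delta_{h_\mu}).
  \end{equation*}
  The right side depends only on $\pi(\mu)$.

  Fix $\mu_0\in M$. Choose a holomorphic section $\sigma$ of $\pi$
  near $\pi(\mu_0)$, and a ball $W\subset M$ about $\mu_0$ on which
  $\sigma\circ\pi$ is defined. The holomorphic functions $F(\mu,\nu)$
  and $F(\sigma\pi(\mu),\sigma\pi(\nu))$ on $W\times\overline W$ agree
  on the diagonal, so they are equal by Lemma~\ref{diagonal}(i). If
  $\mu\in W$ and $\pi(\mu)=\pi(\mu_0)$, we conclude that
  $F(\mu,\nu)=F(\mu_0,\nu)$ for $\nu\in W$, and then for all
  $\nu\in M$ by analytic continuation in $\nu$. Thus
  $F(\,\cdot\,,\nu)$ is locally constant on the fibres of $\pi$, and
  so constant on them, because they are connected. The same argument
  applies to the second variable. Hence $F$ descends to $\QF(S)$, and
  the local sections of $\pi$ show that it is holomorphic there.

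  The difference of two holomorphic extensions vanishes near a point
  of the diagonal, by Lemma~\ref{diagonal}(i) in a coordinate ball. It
  therefore vanishes on the connected manifold $\QF(S)$.
\end{proof}

This completes the proof of Theorem~\ref{main}.

Kim also expresses the extension through the period matrix $\tau$ and
a potential for the Weil-Petersson form $\omega_{WP}$. On the diagonal
his expression amounts to the Belavin-Knizhnik formula
\cite[Theorem~2]{ZT},
\begin{equation} \label{BK}
  \p\dbar\log\bigl(\detp(\Delta)/\det\Im\tau\bigr)=iC_g\,\omega_{WP},
\end{equation}
in which $C_g$ is a nonzero real constant. We use \eqref{BK} only to
recover that expression from Theorem~\ref{extension}. The extension of
$\omega_{WP}$ to $\QF(S)$ then comes out as a consequence.

\begin{corollary}
  There is a holomorphic function $q$ on $\QF(S)$ whose restriction to
  $\Teich(S)$ is real and satisfies $\p\dbar q=i\omega_{WP}$. For any
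  such $q$ there is a holomorphic function $f$ on $\Teich(S)$ with
  \begin{equation*}
    F(X,Y)=C_g\,q(X,Y)
    +\log\det\frac{\tau(X)-\overline{\tau(Y)}}{2i}
    +f(X)+\overline{f(Y)} .
  \end{equation*}
\end{corollary}
\begin{proof}
  The matrix $(\tau(X)-\overline{\tau(Y)})/2i$ is symmetric with
  positive definite real part, so its determinant has a holomorphic
  logarithm $L$ on $\QF(S)$ which is real on the diagonal. By
  \eqref{BK}, $(F-L)/C_g$ is one choice of $q$. For any choice,
  $F-L-C_gq$ is real and pluriharmonic on the simply connected
  manifold $\Teich(S)$, so it has the form $f+\bar f$ there.
  Uniqueness of holomorphic extensions gives the identity on $\QF(S)$.
\end{proof}

\begin{remark*}
  The operator defined by $Q_{\mu,\nu}$ and the complex area form
  $\alpha=e^u\omega$ is the complexified hyperbolic Laplacian of
  \cite{K2}. The factor $e^{-u}$ rotates its symbol through an angle
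  that we do not control, which is the obstacle to defining its
  determinant directly. In \eqref{F} this factor enters only through
  two integrals over $S$, and no bound on $\Im u$ is needed.
\end{remark*}

\begin{thebibliography}{EFW}

\bibitem[AB]{AB} L.~Ahlfors and L.~Bers, \emph{Riemann's mapping
    theorem for variable metrics}, Ann. of Math. \textbf{72} (1960),
  385--404.

\bibitem[BGV]{BGV} N.~Berline, E.~Getzler and M.~Vergne, \emph{Heat
    kernels and Dirac operators}, Springer, 1992.

\bibitem[B]{B} L.~Bers, \emph{Simultaneous uniformization}, Bull.
  Amer. Math. Soc. \textbf{66} (1960), 94--97.

\bibitem[BE]{BE} F.~Bonsante and C.~El Emam, \emph{On immersions of
    surfaces into $SL(2,\C)$ and geometric consequences}, Int. Math.
  Res. Not. (2022).

\bibitem[EE]{EE} C.~J.~Earle and J.~Eells, \emph{A fibre bundle
    description of Teichm\"uller theory}, J. Differential Geom.
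  \textbf{3} (1969), 19--43.

\bibitem[ES]{ES} C.~El Emam and N.~Sagman, \emph{Holomorphic
    dependence for the Beltrami equation in Sobolev spaces},
  arXiv:2410.06175.

\bibitem[EFW]{EFW} D.~Eriksson, G.~Freixas i Montplet and
  R.~A.~Wentworth, \emph{Complex Chern-Simons bundles in the relative
    setting}, arXiv:2109.02033.

\bibitem[IT]{IT} Y.~Imayoshi and M.~Taniguchi, \emph{An introduction
    to Teichm\"uller spaces}, Springer, 1992.

\bibitem[K1]{K1} Y.-H.~Kim, \emph{Holomorphic extensions of
    determinants of Laplacians}, arXiv:math/0410362.

\bibitem[K2]{K2} Y.-H.~Kim, \emph{Holomorphic extensions of Laplacians
    and their determinants}, Adv. Math. \textbf{211} (2007), 517--545;
  arXiv:math/0505530.

\bibitem[KS]{KS} M.~Kontsevich and G.~Segal, \emph{Wick rotation and
    the positivity of energy in quantum field theory}, Q. J. Math.
  \textbf{72} (2021), 673--699; arXiv:2105.10161.

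\bibitem[MT]{MT} A.~McIntyre and L.-P.~Teo, \emph{Holomorphic
    factorization of determinants of Laplacians using quasi-Fuchsian
    uniformization}, Lett. Math. Phys. \textbf{83} (2008), 41--58;
  arXiv:math/0605605.

\bibitem[OPS]{OPS} B.~Osgood, R.~Phillips and P.~Sarnak,
  \emph{Extremals of determinants of Laplacians}, J. Funct. Anal.
  \textbf{80} (1988), 148--211.

\bibitem[Pl]{Pl} I.~D.~Platis, \emph{Complex symplectic geometry of
    quasi-Fuchsian space}, Geom. Dedicata \textbf{87} (2001), 17--34.

\bibitem[Po]{Po} A.~M.~Polyakov, \emph{Quantum geometry of bosonic
    strings}, Phys. Lett. B \textbf{103} (1981), 207--210.

\bibitem[RS]{RS} D.~B.~Ray and I.~M.~Singer, \emph{$R$-torsion and the
    Laplacian on Riemannian manifolds}, Adv. Math. \textbf{7} (1971),
  145--210.

\bibitem[ZT]{ZT} P.~G.~Zograf and L.~A.~Takhtajan, \emph{A local index
    theorem for families of $\dbar$-operators on Riemann surfaces},
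  Russian Math. Surveys \textbf{42} (1987), no.~6, 169--190.

\end{thebibliography}

\end{document}
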